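\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{{\sf Ric}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Clamped plates in positively curved spaces]{A Short Proof of Krist\'aly's Rayleigh Inequality for Clamped Plates in Positively Curved Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Krist\'aly states that, under a positive lower bound on the Ricci curvature, spherical caps minimize the fundamental tone among clamped plates of given relative volume. It covers all plates in dimensions 2 and 3, and all sufficiently large plates in higher dimensions, with a threshold that stays away from full volume as the dimension grows. We give a short proof of the whole statement, including the equality case, without hypergeometric functions or numerical tables. In dimensions 2 and 3 we solve the two-cap problem by means of a monotone quantity for a pair of Riccati equations. In higher dimensions we replace the two-cap problem by a dimension-free estimate derived from Bochner's formula. This also repairs a step of the original argument which fails in dimensions 5 and above.
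\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main result of Krist\'aly \cite[Theorem 1.3]{K22}, a sharp isoperimetric inequality for vibrating clamped plates on manifolds of positive Ricci curvature. We first describe the earlier work and then state what is proved here.

\subsection{Historical aspects}
In 1877 Lord Rayleigh \cite{Ra} conjectured that the disc has the lowest fundamental tone among clamped plates of given area. Szeg\H o \cite{Sz} proved this for plates whose first eigenfunction has a fixed sign, a property which fails in general. Talenti \cite{Ta} rearranged the positive and negative parts of the eigenfunction separately, which leads to a minimization problem on two balls. Refinements of his method settled the conjecture in $\mathbb R^2$ (Nadirashvili \cite{Na}) and in $\mathbb R^2$ and $\mathbb R^3$ (Ashbaugh and Benguria \cite{AB}). In higher dimensions the two-ball problem gives only a non-sharp bound, see Ashbaugh and Laugesen \cite{AL}.

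Several recent preprints return to the Euclidean problem. Bucur and Laugesen \cite{BL} simplify the planar proof. Suragan \cite{Su} and Dai, Sun and Zhang \cite{DSZ1} treat dimensions 4 and 5, and the remaining dimensions are treated in \cite{DSZ2}. The last three works transform the pair $(u,|\nabla u|)$ by a function built from the eigenfunctions of the ball. Mortazavi \cite{Mo} develops this method for loaded plates; he also reports a comparison theorem of Ibrahim for loads of either sign on the round two-sphere.

On curved spaces the problem was studied by Krist\'aly \cite{K20,K22} and by Krist\'aly and Mondino \cite{KM}. The argument of \cite{K22}, the only one we know for general positively curved manifolds, uses the L\'evy--Gromov inequality to pass to a problem on two spherical caps. That problem is then analyzed through cross-products of hypergeometric functions, asymptotics for small and large caps, a numerical separation of two implicit curves in dimension 3, and tables of zeros of Legendre functions in dimension 2.

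\subsection{Main results}
Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\geq2$, with $\Ric\geq(n-1)\kappa>0$. We consider a smooth domain $\Omega\subset M$ of relative volume $V=V_g(\Omega)/V_g(M)\in(0,1)$ and its fundamental tone
\begin{equation}\label{tone}
\Lambda_g(\Omega)=\min_{u\in W_0^{2,2}(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta_gu)^2\dd v_g}{\int_\Omega u^2\dd v_g}.
\end{equation}
The minimizers are called first eigenfunctions. Let $\Omega^\star$ be a cap of relative volume $V$ in the sphere $\mathbb S^n_\kappa$ of curvature $\kappa$, and let $\Lambda_\kappa(\Omega^\star)$ be its fundamental tone. We write $\Lambda^{\rm rad}_\kappa(\Omega^\star)$ for the same minimum taken over radial functions only.

The first two results say that a plate which competes with the cap satisfies Szeg\H o's sign assumption.

\begin{theorem}[\textbf{Fixed sign; low dimensions}]\label{low}
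If $n\in\{2,3\}$ and $\Lambda_g(\Omega)\leq\Lambda^{\rm rad}_\kappa(\Omega^\star)$, then no first eigenfunction of $\Omega$ changes sign.
\end{theorem}

\begin{theorem}[\textbf{Fixed sign; low tones}]\label{high}
There is an absolute constant $\varepsilon>0$ such that, in every dimension, if
$\Lambda_g(\Omega)\leq\Lambda^{\rm rad}_\kappa(\Omega^\star)\leq(\varepsilon n\kappa)^2$,
then no first eigenfunction of $\Omega$ changes sign.
\end{theorem}

From these we deduce Krist\'aly's theorem.

\begin{theorem}[\textbf{Lord Rayleigh's conjecture; positively curved spaces}]\label{main}
There are numbers $v_n\in[0,1)$ depending only on $n$, with
$$v_2=v_3=0,\qquad v_n>0\ \text{ for }n\geq4,\qquad \limsup_{n\to\infty}v_n<1,$$
such that $\Lambda_g(\Omega)\geq\Lambda_\kappa(\Omega^\star)$ whenever $V>v_n$. In this range, equality occurs exactly when $(M,g)$ is isometric to $\mathbb S^n_\kappa$ and $\Omega$ is isometric to $\Omega^\star$.
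\end{theorem}

For Theorem \ref{low} we keep the two-cap reduction of \cite{Ta,Na,AB,K22}. The new ingredient is the monotone quantity \eqref{monotone}, which handles all ways of splitting the volume at once.

Theorem \ref{high} needs a different idea, because for $n\geq5$ the two-cap inequality asserted in \cite[\S6.1]{K22} is false when one cap is small; see Remark \ref{failure}. We rearrange only the positive part of the eigenfunction $u$ and keep the remainder terms in Talenti's comparison. These terms control the set where $u>0$ and $|\nabla u|$ is too large, and Bochner's formula shows that this set in turn controls the negative part. Multiplying a Hessian identity by a function of $u$ and $|\nabla u|$ is also central to \cite{Su,DSZ1,DSZ2,Mo}, and comparing $|\nabla u|^2$ with a multiple of $u$ is classical in the theory of $P$-functions \cite{Sp}. Our multiplier need not be sharp, so it can be elementary. We do not compute $v_n$ for $n\geq4$, and we make no claim about the numerical thresholds tabulated in \cite{K22}, which are not part of the theorem.

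\smallskip
\textit{Structure of the paper.} In \S\ref{s2} we fix the notation and describe the radial mode of a cap. Talenti's comparison and the case of fixed sign are treated in \S\ref{s3}. Theorems \ref{low}, \ref{high} and \ref{main} are proved in \S\ref{s4}, \S\ref{s5} and \S\ref{s6}, respectively.

\section{Preliminaries}\label{s2}

By scaling we take $\kappa=1$. The measures of $M$ and $\mathbb S^n$ are normalized to have total mass one. Volumes $|E|$, perimeters ${\rm Per}(E)$, integrals and $L^2$-norms $\|\cdot\|$ refer to this normalization. Functions in $W_0^{2,2}$ are extended by zero, and $u_\pm=\max(\pm u,0)$.

\subsection{The model space and the classical tools}
Let $C_s\subset\mathbb S^n$ be the cap of volume $s$ around the North pole, $r=r(s)$ its radius and $I(s)$ its perimeter. We regard radial functions as functions of $s$, and a prime denotes ${\rm d}/{\rm d}s$. Since $I={\rm d}s/{\rm d}r$ is a multiple of $\sin^{n-1}r$,
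$$\Delta v=(I^2v')',\qquad H\coloneqq I'=(n-1)\cot r.$$
We shall use the bounds
\begin{equation}\label{profile}
\frac sI\geq\frac rn,\qquad I(s)\geq\frac{\sqrt n}2\min(s,1-s).
\end{equation}
Both follow from $s/I=\int_0^r(\sin(r-t)/\sin r)^{n-1}\dd t$. The quotient of sines is at least $(r-t)/r$. For $r\leq\pi/2$ it is at most $\cos t\leq e^{-t^2/2}$, so that $s/I\leq\sqrt{\pi/(2n-2)}\leq2/\sqrt n$. Finally, $I(s)=I(1-s)$.

The \emph{flux} of a radial function $v\in W^{2,2}\cap W_0^{1,2}(C_a)$ is $F=-I^2v'$. Thus
\begin{equation}\label{flux}
-\Delta v=F',\qquad v(s)=\int_s^a\frac F{I^2}.
\end{equation}
Every $F\in W^{1,2}(0,a)$ with $F(0)=0$ is the flux of exactly one such $v$, and $v\in W_0^{2,2}(C_a)$ if and only if $F(a)=0$.

Besides standard elliptic theory, we use the following classical results.
\begin{itemize}
\item \emph{The L\'evy--Gromov inequality} \cite{Gr,BM,CM}. If $E\subset M$ is open and smooth and $0<|E|<1$, then ${\rm Per}(E)\geq I(|E|)$. Equality forces $M$ to be isometric to $\mathbb S^n$ and $E$ to be a cap.
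\item \emph{Lichnerowicz's inequality} \cite{Ch}. The first positive eigenvalue of $-\Delta$ on $M$ is at least $n$. Hence $\|\nabla w\|^2\geq n\|w-\int w\|^2$ and $\|\Delta w\|\geq n\|w-\int w\|$.
\item \emph{Bochner's formula} \cite{Ch}. One has ${\rm div}(\nabla^2u\,\nabla u)=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)+\nabla u\cdot\nabla\Delta u$.
\item \emph{Hardy's inequality.} One has $\int_0^\ell(\frac1s\int_0^s|\delta|)^2\dd s\leq4\int_0^\ell\delta^2$.
\end{itemize}

\subsection{Properties of the radial mode}
Write $\Lambda(V)=\Lambda_1^{\rm rad}(C_V)$ and $k=\sqrt{\Lambda(V)}$. Let $U$ be any radial minimizer on $C_V$, and let $F_U$ be its flux. Averaging test functions over rotations shows that $\Delta^2U=k^2U$, so $U$ is smooth on $\overline{C_V}$.

\begin{lemma}\label{mode}
After a possible change of the sign of $U$, the following statements hold.
\begin{itemize}
\item[(i)] $U>0$ and $F_U>0$ on $(0,V)$, and $F_U$ is strictly concave.
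\item[(ii)] The functions $\varphi=kU+F_U'$ and $\psi=kU-F_U'$ satisfy $\Delta\varphi=-k\varphi$ and $\Delta\psi=k\psi$. Moreover $\psi>0$, $\varphi'<0$, and $\varphi$ has a single zero $V_0\in(0,V)$.
\item[(iii)] If $16k<n$ and $V>1/2$, then $F_U\leq\sqrt k\,IU$ on $(0,1/2]$.
\item[(iv)] If $k<n$, then $\|\Delta w\|\geq n\|w\|$ for every $w\in W_0^{2,2}(C_V)$ with $\int wU=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{flux}, replacing $F_U$ by $|F_U|$ preserves $\|\Delta U\|$, and it increases $\|U\|$ strictly if $F_U$ changes sign. We may therefore assume $F_U\geq0$, so that $U$ is non-negative and non-increasing. The equation gives $I^2F_U''=-k^2\int_0^sU<0$, and (i) follows.

(ii) The two equations are immediate. By (i), $\varphi'<0$ and $F_U'(0)>0>F_U'(V)$, so $\varphi(0)>0>\varphi(V)$. Since $\psi(V)>0$, the maximum principle gives $\psi>0$.

(iii) By (ii), $F_U'\leq kU$. Hence $\rho=F_U/U$ satisfies $\rho'\leq k+\rho^2/I^2$, and $\rho<2ks$ for small $s>0$. As long as $\rho\leq2ks$ and $s\leq1/2$, \eqref{profile} gives $\rho^2/I^2\leq16k^2/n<k$, and so $\rho'<2k$. Thus $\rho<2ks$ and $\rho^2/I^2<k$ on all of $(0,1/2]$.

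(iv) Choose $\beta$ with $\int(w+\beta U)=0$. Since $\int\Delta w\,\Delta U=0$, Lichnerowicz's inequality on $\mathbb S^n$ gives $\|\Delta w\|^2+\beta^2k^2\|U\|^2\geq n^2(\|w\|^2+\beta^2\|U\|^2)$.
\end{proof}

\section{Reduction to eigenfunctions of fixed sign}\label{s3}

\subsection{Talenti's comparison with a remainder}
Let $u$ be a first eigenfunction of $\Omega$ with $a\coloneqq|\{u>0\}|>0$, and put $f=-\Delta u$. Then $u\in C^\infty(\overline\Omega)$, its extension by zero belongs to $C^{1,1}(M)$, and $\int f=0$. The derivatives of a smooth function vanish a.e.\ on each of its level sets. As $\Delta^2u=\Lambda_g(\Omega)u$ and $\Lambda_g(\Omega)>0$, it follows that $\nabla u\neq0$ a.e.\ on $\{u\neq0\}$. Likewise $f=0$ a.e.\ on $\{u=0\}$.

By the coarea formula, $\mu(t)=|\{u>t\}|$ is absolutely continuous on $[0,\max u]$ and its derivative is negative a.e. Its inverse $u^*$ is therefore absolutely continuous on $[0,a]$; we set $u^*=0$ on $[a,V]$. The map $\sigma=\mu\circ u$ carries the measure of $\{u>0\}$ to Lebesgue measure on $(0,a)$, and $u=u^*\circ\sigma$ there.

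Define
$$F(s)=\int_{\{u>u^*(s)\}}f,\qquad 0\leq s\leq a,$$
and extend $F$ affinely to $[a,V]$ with $F(V)=0$. (If $a=V$, then $F(V)=\int f=0$ already.) Let $\bar f$ be equal to $F'\circ\sigma$ on $\{u>0\}$, to $-F(a)/(V-a)$ on the rest of $\Omega$, and to zero outside $\Omega$. On $\{u>0\}$ it is the conditional expectation of $f$ given $\sigma$, and on the rest of $\Omega$ it is the mean of $f$. Consequently $F$ is Lipschitz and
\begin{equation}\label{pyth}
\int_0^aF'^2\leq\int_{\{u>0\}}f^2,\qquad \|f\|^2=\|f-\bar f\|^2+\int_0^VF'^2.
\end{equation}
Let $v\in W_0^{2,2}(C_V)$ be the radial function with flux $F$, and put $y=v-u^*$. Both are bounded.

Part (i) of the next lemma is Talenti's argument \cite{Ta}, used on manifolds in \cite[\S4.1]{K22}. Part (ii) records what that argument discards.

\begin{lemma}\label{talenti}
{\rm(i)} $F\geq0$, and $y$ is non-negative and non-increasing on $[0,V]$. If $y\equiv0$, then ${\rm Per}(\{u>t\})=I(\mu(t))$ for a.e.\ $t\in(0,\max u)$.

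{\rm(ii)} $\displaystyle\int_{\{u>0\}}\Big(|\nabla u|-\frac FI\circ\sigma\Big)^2\leq\int_0^VF'y$.
\end{lemma}

\begin{proof}
(i) For a.e.\ $t\in(0,\max u)$ the divergence theorem gives $F(\mu(t))=\int_{\{u=t\}}|\nabla u|$, so $F\geq0$. By the L\'evy--Gromov and Cauchy--Schwarz inequalities,
$$I(\mu(t))^2\leq{\rm Per}(\{u>t\})^2\leq\int_{\{u=t\}}|\nabla u|\int_{\{u=t\}}\frac1{|\nabla u|}=-F(\mu(t))\frac{{\rm d}\mu}{{\rm d}t}.$$
Thus $-(u^*)'\leq F/I^2=-v'$ a.e., and $y(V)=0$. If $y\equiv0$, the displayed inequalities are equalities.

(ii) By the coarea formula, $\int_{\{u>0\}}|\nabla u|^2=-\int_0^aF(u^*)'$. By the same formula and the L\'evy--Gromov inequality, $\int_{\{u>0\}}|\nabla u|\,(F/I)\circ\sigma\geq-\int_0^aF(u^*)'$. Also $F^2/I^2=-Fv'$. Expanding the square, we bound the left-hand side by $-\int_0^aFy'\leq-\int_0^VFy'=\int_0^VF'y$.
\end{proof}

\subsection{Eigenfunctions of fixed sign}

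\begin{proposition}\label{onesign}
If $\Lambda_g(\Omega)\leq\Lambda(V)$ and $\Omega$ has a first eigenfunction $u\geq0$, then $\Lambda_g(\Omega)=\Lambda(V)$, $M$ is isometric to $\mathbb S^n$, and $\Omega$ is a cap.
\end{proposition}

\begin{proof}
By Lemma \ref{talenti} and \eqref{pyth},
$$k^2\|u\|^2\leq k^2\|v\|^2\leq\|\Delta v\|^2\leq\|f\|^2=\Lambda_g(\Omega)\|u\|^2\leq k^2\|u\|^2.$$
Hence $\Lambda_g(\Omega)=k^2$, $y\equiv0$, and $v$ is a radial minimizer. Lemma \ref{mode}(i) then gives $a=V$. By the equality case of the L\'evy--Gromov inequality, $M$ is the round sphere and almost all sets $\{u>t\}$, $0<t<\max u$, are caps. Their union is an open cap of volume $V$ contained in the open set $\Omega$, which has the same volume. So the two sets coincide.
\end{proof}

\section{Dimensions 2 and 3: proof of Theorem \ref{low}}\label{s4}

\subsection{Two Riccati equations}
With $\varphi,\psi$ from Lemma \ref{mode}, define on $(0,V]\setminus\{V_0\}$
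$$p=-\frac{I^2\varphi'}\varphi,\qquad q=\frac{I^2\psi'}\psi,\qquad h=p+q,\qquad Y=\frac{p^2-q^2}{I^2}.$$
Up to normalization, $h$ is the function which governs the two-cap problem in \cite{AB,K22}. We have
\begin{equation}\label{riccati}
p'=k+\frac{p^2}{I^2},\qquad q'=k-\frac{q^2}{I^2},\qquad h'=2k+Y.
\end{equation}
Here $q>0$, because $I^2\psi'=k\int_0^s\psi$. On $(0,V_0)$ we have $p>q$, since $p-q$ increases from $0$. On $(V_0,V)$ the function $\varphi+\psi=2kU$ is positive and has negative derivative. Hence $0<-\varphi<\psi$ and $-\varphi'>\psi'$, which gives $-p>q$. At $s=V$ we have $-p=q$.

Thus $Y>0$ on both intervals. The function $h$ increases from $0$ to $+\infty$ on $(0,V_0)$ and from $-\infty$ to $0$ on $(V_0,V)$. We put $1/h(V_0)=0$.

From \eqref{riccati}, $Y'=2k(p-q)/I^2+2(p^3+q^3)/I^4-2YH/I$. Using $(p-q)/I^2=Y/h$ and $p^3+q^3=h((p-q)^2+pq)$, we rewrite this as
\begin{equation}\label{Yprime}
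Y'=\frac{2Y}h\,(Y+k+\Theta),\qquad\text{where}\quad\Theta=\frac hI\Big(\frac{pq}{I(p-q)}-H\Big).
\end{equation}
The dimension enters only through the following lemma.

\begin{lemma}\label{theta}
If $n\in\{2,3\}$, there is $\theta\geq0$ such that $\Theta>\theta k$ on $(0,V_0)$ and $\Theta<\theta k$ on $(V_0,V)$.
\end{lemma}

\begin{proof}
The quantity $pq/(p-q)$ is positive on both intervals. If $r\geq\pi/2$, then $H\leq0$, so $\Theta$ has the sign of $h$. For $r<\pi/2$ we shall prove
\begin{equation}\label{bounds}
\begin{array}{lll}
n=2:&\quad\Theta\geq(\frac{\pi^2}8-1)k>0.22\,k\ \text{ if }s<V_0,&\quad\Theta<0.22\,k\ \text{ if }s>V_0;\\[3pt]
n=3:&\quad\Theta\geq\frac23(\pi-3)k>0.093\,k\ \text{ if }s<V_0,&\quad\Theta<0.093\,k\ \text{ if }s>V_0.
\end{array}
\end{equation}
The lemma then holds with $\theta=0$ if $V_0\geq1/2$, and with $\theta=0.22$ or $\theta=0.093$ otherwise.

\smallskip
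\emph{Step 1: dependence on $k$.} Fix $s$ with $r<\pi/2$. Regular radial solutions of $\Delta\varphi=-k\varphi$ and $\Delta\psi=k\psi$ are unique up to a factor, so we may regard $p$ and $q$ as functions of $k$. Let $\lambda_1<\lambda_2<\cdots$ be the radial Dirichlet eigenvalues of $C_s$. The conditions $s<V_0$ and $s>V_0$ mean $k<\lambda_1$ and $k>\lambda_1$, respectively. Let $w_j$ be the squared Fourier coefficients of the constant $1$, so that $\sum w_j=s$. Expanding $\varphi$ and $\psi$ in $p=k\int_0^s\varphi/\varphi(s)$ and $q=k\int_0^s\psi/\psi(s)$ gives
$$p=k\sum_j\frac{w_j\lambda_j}{\lambda_j-k},\qquad q=k\sum_j\frac{w_j\lambda_j}{\lambda_j+k}.$$
Hence $h\geq2ks$ for $k<\lambda_1$. Moreover $q$ increases with $k$, and its value $q_1$ at $k=\lambda_1$ satisfies $q_1\geq\lambda_1s/2$.

Next let $0=\nu_0<\nu_1<\cdots$ be the radial Neumann eigenvalues of $C_s$, with orthonormal eigenfunctions $e_j$. We have $\nu_1>\lambda_1$, since $e_1$ vanishes on the boundary of a smaller cap. By Green's formula, $\int_0^s\psi e_j=I^2\psi'(s)e_j(s)/(\nu_j+k)$, and similarly for $\varphi$. The expansions converge in $W^{1,2}$, so we may evaluate them on the boundary:
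$$\frac1q-\frac1p=\sum_{j\geq0}\Big(\frac{e_j(s)^2}{\nu_j+k}+\frac{e_j(s)^2}{\nu_j-k}\Big)=\sum_{j\geq1}\frac{2\nu_je_j(s)^2}{\nu_j^2-k^2}.$$
This increases with $k\in(0,\lambda_1]$ and equals $1/q_1$ at $k=\lambda_1$. Thus $pq/(p-q)\geq q_1$ for $k<\lambda_1$. Set $\omega=r(q_1/I-H)$. If $\omega\geq0$, then \eqref{profile} yields
\begin{equation}\label{left}
\Theta\geq\frac{2k\omega}n\qquad\text{for }s<V_0.
\end{equation}

\emph{Step 2: the case $n=2$.} Put $\beta=\pi/(2r)>1$ and let $t$ be the distance from the pole. Since $\tan\beta t\geq\beta\tan t$, we have $-\Delta\cos\beta t\geq2\beta^2\cos\beta t$ on $C_s$. Testing with the first Dirichlet eigenfunction gives $\lambda_1\geq\pi^2/(2r^2)$. Therefore $\omega\geq\lambda_1r^2/4-1\geq\pi^2/8-1$, and \eqref{left} gives the first bound.

If $s>V_0$, then $Q\coloneqq q/I\geq q_1/I>H>0$ and $X\coloneqq-h/I>0$. Since $Q(Q+X)/(2Q+X)$ increases with $Q$,
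$$\Theta=X\Big(H-\frac{Q(Q+X)}{2Q+X}\Big)\leq\frac{XH^2}{2H+X}<\frac1{r^2}\leq\frac{2k}{\pi^2}<0.22\,k.$$

\emph{Step 3: the case $n=3$.} Now $\lambda_1=\pi^2/r^2-1$. For $k\geq\lambda_1$, the functions $\varphi$ and $\psi$ are multiples of $\sin(\sqrt{k+1}\,t)/\sin t$ and $\sinh(\sqrt{k-1}\,t)/\sin t$. Put
$$x=r\sqrt{k+1}\geq\pi,\qquad A=x\cot x,\qquad B=\sqrt{x^2-2r^2}\coth\sqrt{x^2-2r^2},\qquad\gamma=r\cot r.$$
Then $rp/I=\gamma-A$, $rq/I=B-\gamma$ and $rH=2\gamma$. From $B\geq\sqrt{x^2-2r^2}\geq x-r^2/2$ and $0<\gamma\leq1-r^2/3$ we obtain
\begin{equation}\label{Bbounds}
B-3\gamma\geq x-3,\qquad B-2\gamma\geq x-2,\qquad B-\gamma\geq x-1-\frac{\pi^2}{24}.
\end{equation}
At $x=\pi$ the first inequality reads $\omega\geq\pi-3$, and \eqref{left} gives the bound for $s<V_0$.

Let $s>V_0$. Then $x>\pi$, and $A>B$ because $h<0$. With $d=B-3\gamma$ and $e=A-3\gamma$, so that $0<d<e$, substitution in \eqref{Yprime} gives
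$$r^2\Theta=\frac{(4\gamma^2-de)(e-d)}{A+B-2\gamma}\leq\frac{(4\gamma^2-de)_+\,de}G\leq\frac{4\gamma^4}G,\qquad G\coloneqq d\,(A+B-2\gamma).$$
If $x>5\pi/4$, then $G\geq2d(B-\gamma)>0.92\cdot5=4.6$ by \eqref{Bbounds}. Otherwise $\xi=x-\pi\in(0,\pi/4]$ and $\cot x\geq\pi/(4\xi)$, so
$$G\geq(\xi+0.14)\Big(\frac{2.46}\xi+1.92+\xi\Big)\geq2.72+2.06\,\xi+\frac{0.34}\xi\geq2.72+2\sqrt{0.7}>4.39.$$
Finally, $kr^2=x^2-r^2\geq\pi^2\gamma\geq\pi^2\gamma^4$. Hence $\Theta\leq4k/(4.39\,\pi^2)<0.093\,k$, which completes \eqref{bounds}.
\end{proof}

\subsection{The two-cap inequality}

\begin{proposition}\label{twocap}
If $n\in\{2,3\}$, $a,b>0$ and $a+b\leq V$, then $1/h(a)+1/h(b)>0$.
\end{proposition}

\begin{proof}
Take $\theta$ from Lemma \ref{theta}, and set
\begin{equation}\label{monotone}
\mathcal E=\frac{h^2}{\Psi(Y)},\qquad\Psi(Y)=Y^{\frac2{1+\theta}}\,(Y+k+\theta k)^{1-\frac2{1+\theta}}.
\end{equation}
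The logarithmic derivative of $\Psi$ is $\frac{Y+2k}{Y(Y+k+\theta k)}>0$. By \eqref{riccati}, \eqref{Yprime} and Lemma \ref{theta},
$$(\log\mathcal E)'=\frac{2(Y+2k)}{Y+k+\theta k}\cdot\frac{\theta k-\Theta}h<0\qquad\text{on }(0,V)\setminus\{V_0\}.$$
As $s\to V_0$ we have $|p|\to\infty$, so $\Psi(Y)/Y\to1$ and $h^2/Y\to I(V_0)^2$. Thus $\mathcal E$ extends continuously across $V_0$ and is strictly decreasing on $(0,V)$.

For $t>0$ define $s_1(t)<V_0<s_2(t)$ by $h(s_1)=t=-h(s_2)$. Since $\mathcal E(s_1)>\mathcal E(s_2)$, we have $Y(s_1)<Y(s_2)$, that is, $h'(s_1)<h'(s_2)$. Therefore
$$\frac{\rm d}{{\rm d}t}(s_1+s_2)=\frac1{h'(s_1)}-\frac1{h'(s_2)}>0.$$
Letting $t\to0$ and $t\to\infty$, we find $V<s_1+s_2<2V_0$.

Now let $b\leq a$. Then $b\leq V/2<V_0$, so $h(b)>0$, and the claim is clear if $a\leq V_0$. Otherwise $a=s_2(t)$ for some $t$, and $b\leq V-a<s_1(t)$. Hence $0<h(b)<t=-h(a)$.
\end{proof}

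\begin{proof}[Proof of Theorem \ref{low}]
Let $0<s<V$. We claim that every radial $w\in W^{2,2}\cap W_0^{1,2}(C_s)$ with boundary flux $\Phi=-I^2w'(s)$ satisfies
\begin{equation}\label{capenergy}
\mathcal Q(w)\coloneqq\int_{C_s}\big((\Delta w)^2-k^2w^2\big)\geq\frac{2k\Phi^2}{h(s)},
\end{equation}
with strict inequality if $\Phi=0$ and $w\neq0$.

If $\Phi=0$, this follows from the definition of $k$ and Lemma \ref{mode}(i), since $w\in W_0^{2,2}(C_V)$ vanishes outside $C_s$. In general, consider $w_0=\psi(s)\varphi-\varphi(s)\psi$. It solves $\Delta^2w_0=k^2w_0$. On $\partial C_s$ it satisfies $w_0=0$ and $\Delta w_0=-2k\varphi\psi$, and its flux there is $\Phi_0=\varphi\psi h\neq0$ (equal to $-I^2\varphi'\psi$ if $s=V_0$). By Green's formula, $\mathcal Q(w_0)=2k\Phi_0^2/h(s)$, and $w_0$ is $\mathcal Q$-orthogonal to $W_0^{2,2}(C_s)$. As $w-(\Phi/\Phi_0)w_0$ has zero boundary flux, \eqref{capenergy} follows.

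Suppose that a first eigenfunction $u$ changes sign, and let $a=|\{u>0\}|$ and $b=|\{u<0\}|$. By Lemma \ref{talenti}(i), the function $w_a=v-v(a)$ on $C_a$ satisfies $w_a\geq u^*$. Its boundary flux is $\Phi=\int_{\{u>0\}}f$. The same construction for $-u$ gives a function $w_b$ on $C_b$ with boundary flux $-\int_{\{u<0\}}f=\Phi$. By \eqref{pyth} and \eqref{capenergy},
$$0\geq\|f\|^2-k^2\|u\|^2\geq\mathcal Q(w_a)+\mathcal Q(w_b)\geq2k\Phi^2\Big(\frac1{h(a)}+\frac1{h(b)}\Big).$$
Proposition \ref{twocap} forces $\Phi=0$. But then the last inequality is strict, a contradiction.
\end{proof}

\begin{remark}\label{failure}
For $n\geq5$ the two-cap minimum is smaller than $\Lambda(V)$ for some splitting, whatever the value of $V$. Let $b$ be small and $a=V-b$. Take $w_a=U-U(a)$ on $C_a$, and let $w_b$ be the function on $C_b$ with flux $s\mapsto F_U(V-s)$. These positive functions have the same boundary flux, and $\|\Delta w_a\|^2+\|\Delta w_b\|^2=\|\Delta U\|^2$. Since $U(a)=O(b^2)$, we have $\|w_a\|^2=\|U\|^2-O(b^2)$. On the other hand, $F_U(V-s)\asymp s$ and $I(s)^2\asymp s^{2-2/n}$ as $s\to0$, so \eqref{flux} gives $\|w_b\|^2\asymp b^{1+4/n}$. For $n\geq5$ this gain exceeds the loss $O(b^2)$. Hence the reduction in \cite[\S6.1]{K22} cannot prove Theorem \ref{main} in these dimensions.
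\end{remark}

\section{Plates of low tone: proof of Theorem \ref{high}}\label{s5}

In this section $X\lesssim X'$ means $X\leq CX'$ with an absolute constant $C$. In particular, $C$ does not depend on $n$.

\subsection{A consequence of Bochner's formula}

\begin{lemma}\label{bochner}
Let $u\in C^{1,1}(M)$, let $c,k>0$, and put $E=\{u>0,\ |\nabla u|^2>32(cu+ku^2)\}$. Then
\begin{equation}\label{bochnerineq}
\int_M\min(cku_-,c^2)\lesssim\int_{\{u<0\}}(\Delta u-c)^2+\int_{\{u>0\}}(|\Delta u|-c-ku)_+^2+k\int_E|\nabla u|^2.
\end{equation}
\end{lemma}

\begin{proof}
We use only $\Ric\geq0$. Replacing $g$ by $kg$ and $u$ by $ku/c$, we may thus assume $c=k=1$. Put
$$P=|\nabla u|,\qquad m=(1+8u_+)^2,\qquad z=\frac{1+P^2/2}m-1+\frac{u_-}4,\qquad\alpha=\min(z_+,1).$$
The function $\alpha$ is Lipschitz. By Bochner's formula, the field $Z=\nabla^2u\,\nabla u+(2-\Delta u)\nabla u$ satisfies ${\rm div}\,Z\geq\Delta u\,(2-\Delta u)$ in the weak sense; to see this, approximate $u$ by smooth functions in $W^{2,2}$.

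Almost everywhere on $\{u=0\}$ we have $\nabla u=0$ and $\alpha=0$, so this set may be ignored. On $S=\{0<z<1\}$,
$$\nabla\alpha=\frac{\nabla^2u\,\nabla u-\ell\,\nabla u}m,\qquad\ell=\begin{cases}1/4&\text{if }u<0,\\16(1+z)\sqrt m&\text{if }u>0,\end{cases}$$
and $\nabla\alpha=0$ a.e.\ outside $S$. Completing the square in the vector $\nabla^2u\,\nabla u$ gives
\begin{equation}\label{tested}
\int\alpha\,\Delta u\,(2-\Delta u)\leq-\int\nabla\alpha\cdot Z\leq\int_S\frac{P^2}{4m}(\ell+2-\Delta u)^2.
\end{equation}

On $\{u<0\}$ we have $m=1$ and $\alpha\geq\min(u_-/4,1)$, and also $P^2\leq2\alpha$ at points of $S$. With $t=\Delta u-1$, the first integrand in \eqref{tested} minus the last is therefore at least
$$\alpha\Big(1-t^2-\frac12\Big(\frac54-t\Big)^2\Big)=\alpha\Big(\frac7{32}+\frac54t-\frac32t^2\Big)\geq\frac\alpha8-6t^2.$$

On $\{u>0\}$ the condition $z>0$ means $P^2>32u+128u^2$, so both integrands vanish outside $E$. Moreover $\alpha\leq\min(P^2/m,1)$, and $P^2/m\leq4$ on $S$. Hence the absolute values of both integrands are
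$$\lesssim{\bf1}_E\min(P^2/m,1)\big(m+(\Delta u)^2\big)\lesssim{\bf1}_EP^2+(|\Delta u|-1-u)_+^2.$$
Inserting these bounds in \eqref{tested} proves the lemma.
\end{proof}

\subsection{Estimate of the negative part}

\begin{proof}[Proof of Theorem \ref{high}]
Assume that $16k<n$, that $\Lambda_g(\Omega)\leq k^2$, and that a first eigenfunction $u$ changes sign. We show that $n\lesssim k$, which proves the theorem.

Normalize $u$ by $\|u\|=1$ and $\int u\geq0$. Then $\|f\|\leq k$, and Lichnerowicz's inequality gives $\|u-\int u\|<1/16$. Consequently $\int u>1/2$ and $a=|\{u>0\}|>1/2$. We use the notation of \S\ref{s3} and set
$$D=k^2\|u_-\|^2>0.$$
Steps 1--3 show that, for a suitable $c$, the right-hand side of \eqref{bochnerineq} is $\lesssim D$.

\smallskip
\emph{Step 1: the remainder terms.} Multiply $U$ by a positive constant so that $w=v-U$ is orthogonal to $U$, and put $\delta=-\Delta w=F'-F_U'$. By \eqref{pyth},
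$$D\geq\|f\|^2-k^2\|u_+\|^2=\|f-\bar f\|^2+\big(\|\delta\|^2-k^2\|w\|^2\big)+k^2\int_0^Vy\,(v+u^*).$$
Lemma \ref{mode}(iv) gives $k^2\|w\|^2\leq\|\delta\|^2/2$, and $0\leq y\leq v$. Hence
\begin{equation}\label{remainders}
\|f-\bar f\|^2\leq D,\qquad k^2\|w\|^2\leq\tfrac12\|\delta\|^2\leq D,\qquad k^2\|y\|^2\leq k^2\int_0^Vyv\leq D.
\end{equation}
Since $F'\leq kU+\delta=kv-kw+\delta$, Lemma \ref{talenti}(ii) now yields
\begin{equation}\label{gradient}
k\int_{\{u>0\}}\Big(|\nabla u|-\frac FI\circ\sigma\Big)^2\leq k^2\int_0^Vyv+k^2\|w\|\|y\|+k\|\delta\|\|y\|\lesssim D.
\end{equation}

\emph{Step 2: the Laplacian terms.} Put
$$b=V-a>0,\qquad c_0=F(a)/b,\qquad c=c_0+\sqrt{2D/b}>0.$$
On $\{u<0\}$ we have $\bar f=-c_0$, so \eqref{remainders} gives $\int_{\{u<0\}}(\Delta u-c)^2\lesssim D$.

As $F_U'$ decreases, $\delta=-c_0-F_U'\geq-c_0-F_U'(a)$ on $(a,V)$. Thus $-F_U'(a)\leq c_0+\|\delta\|/\sqrt b\leq c$. It follows that
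\begin{equation}\label{slopes}
-c\leq F_U'\leq kU\ \text{ on }(0,a),\qquad-F'\leq c+|\delta|\ \text{ on }(0,V).
\end{equation}
Since $U=u^*+y-w$, on $\{u>0\}$ we obtain
$$|f|-c-ku\leq|f-\bar f|+(|\delta|+ky+k|w|)\circ\sigma.$$
By \eqref{remainders}, the second integral on the right of \eqref{bochnerineq} is also $\lesssim D$.

\smallskip
\emph{Step 3: the gradient term.} We first dispose of the levels below $\tau=y(1/2)$. As $y$ and $v$ are non-increasing and $\int_0^Vv\geq\int u>1/2$, we have $D\geq k^2\tau\int_0^{1/2}v\geq k^2\tau/4$. Therefore
\begin{equation}\label{smalllevels}
k\int_{\{0<u\leq\tau\}}|\nabla u|^2=k\int f\min(u_+,\tau)\leq k^2\tau\leq4D.
\end{equation}
For the other levels we claim that
\begin{equation}\label{pointwise}
\frac{F^2}{I^2}\leq8\big(cu^*+k(u^*)^2\big)+R\quad\text{wherever }u^*>\tau,
\end{equation}
where
$$R(s)=\begin{cases}2\big(\sqrt k\,(y+|w|)+I^{-1}\int_0^s|\delta|\big)^2&\text{if }s\leq1/2,\\[3pt]4\big(I^{-1}\int_s^V|\delta|\big)^2&\text{if }s>1/2.\end{cases}$$

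For $s\leq1/2$ this follows from $F=F_U+\int_0^s\delta$ and Lemma \ref{mode}(iii). For $s>1/2$ let $N=\max_{[s,V]}F$. We integrate $-(F^2)'\leq2F(c+|\delta|)$, see \eqref{slopes}, from a maximum point to $V$. Since $I$ decreases on $[s,V]$,
$$N^2\leq2c\int_s^VF+2N\int_s^V|\delta|\leq2c\,I(s)^2v(s)+\frac{N^2}2+2\Big(\int_s^V|\delta|\Big)^2.$$
Hence $F^2/I^2\leq4cv+R$. Here $v\leq u^*+\tau\leq2u^*$, which proves \eqref{pointwise}.

By \eqref{profile}, Hardy's inequality and \eqref{remainders},
$$k\int_0^VR\lesssim k^2\|y\|^2+k^2\|w\|^2+\frac kn\|\delta\|^2\lesssim D.$$
On $E\cap\{u>\tau\}$, \eqref{pointwise} gives $(F/I)^2\circ\sigma\leq|\nabla u|^2/4+R\circ\sigma$, and so
$$|\nabla u|^2\leq4\Big(|\nabla u|-\frac FI\circ\sigma\Big)^2+4R\circ\sigma.$$
Together with \eqref{gradient} and \eqref{smalllevels}, this proves $k\int_E|\nabla u|^2\lesssim D$.

\smallskip
\emph{Step 4: conclusion.} Lemma \ref{bochner} now gives $\int\min(cku_-,c^2)\lesssim D$. Since $cku_-\leq\min(cku_-,c^2)+k^2u_-^2$, we get $c\int u_-\lesssim D/k$. The set $\{u<0\}$ has volume less than $1/2$, so $(\int u_-)^2\leq\|u_-\|^2/2$. By Lichnerowicz's inequality and Step 2,
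$$\frac n2\|u_-\|^2\leq\|\nabla u_-\|^2=c\int u_-+\int u_-(\Delta u-c)\lesssim\frac Dk+\|u_-\|\sqrt D=2k\|u_-\|^2.$$
Thus $n\lesssim k$.
\end{proof}

\section{Lord Rayleigh's conjecture: proof of Theorem \ref{main}}\label{s6}

It remains to check that large caps satisfy the assumption of Theorem \ref{high}, uniformly in the dimension.

\begin{lemma}\label{large}
For every $\varepsilon>0$ there are numbers $v_n\in[1/2,1)$, $n\geq4$, with $\limsup_{n\to\infty}v_n<1$, such that $\Lambda(V)\leq\varepsilon^2n^2$ whenever $V>v_n$.
\end{lemma}

\begin{proof}
The function $\Lambda(V)$ is non-increasing, so it suffices to exhibit one radial test function in each dimension. Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

For fixed $n\geq4$, let $t$ be the distance from the South pole and $w_j=\eta(2+j^{-1}\log t)$. Then $w_j$ vanishes near that pole, and $\|w_j\|\to1$ as $j\to\infty$. Moreover, with $K_n$ depending only on $n$ and $\eta$,
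$$\|\Delta w_j\|^2\leq\frac{K_n}{j^2}\int_{e^{-2j}}^{e^{-j}}t^{n-5}\dd t\leq\frac{K_n}j.$$
This gives an admissible $v_n<1$.

For large $n$, put $\xi=\sqrt n\cos r$ and $w=\eta(\xi+T+1)$ with $T\geq1$. Since $\Delta\xi=-n\xi$ and $|\nabla\xi|^2\leq n$, we have $|\Delta w|\leq KnT\,{\bf1}_{\{\xi\leq-T\}}$, where $K$ depends only on $\eta$. As $n\to\infty$, the distribution of $\xi$ tends to the standard Gaussian. Hence
$$\limsup_{n\to\infty}\frac{\|\Delta w\|^2}{n^2\|w\|^2}\leq2K^2T^2e^{-T^2/2},$$
which is less than $\varepsilon^2$ for a suitable fixed $T$. For all large $n$ we may then take $v_n=|\{\xi>-T-1\}|$. These numbers converge to the Gaussian measure of $(-T-1,\infty)$, which is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $v_2=v_3=0$. For $n\geq4$ take $v_n$ from Lemma \ref{large}, with $\varepsilon$ from Theorem \ref{high}. These numbers do not depend on $\kappa$, because rescaling the metric preserves $V$ and multiplies all fundamental tones by the same factor.

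Let $V>v_n$. If $\Lambda_g(\Omega)\leq\Lambda(V)$, then Theorem \ref{low} or Theorem \ref{high} provides a non-negative first eigenfunction. By Proposition \ref{onesign}, $\Lambda_g(\Omega)=\Lambda(V)$, the manifold is the round sphere, and $\Omega$ is a cap. Thus $\Lambda_g(\Omega)\geq\Lambda(V)\geq\Lambda_1(\Omega^\star)$ in every case, and $\Lambda_g(\Omega)=\Lambda_1(\Omega^\star)$ is possible only for a cap in $\mathbb S^n$. For such a cap equality is evident.
\end{proof}

\end{document}
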